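\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rad}{rad}

\title[Sidon sets and non weakly mixing operators]{Disjoint hypercyclicity, Sidon sets and non weakly mixing operators on arbitrary Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separable infinite dimensional Fr\'echet space and let $S$ be a set of $r$-tuples of times. We show that $X$ supports a non weakly mixing operator which is disjoint hypercyclic along $S$ if and only if $X$ is not isomorphic to $\omega$ and $S$ is asymptotically Sidon. The case in which $X=\ell_1$ and $S$ consists of the multiples of one tuple is a theorem of Cardeccia. In particular, every separable infinite dimensional Banach space supports a hypercyclic operator that fails the Hypercyclicity Criterion. This operator is a nuclear perturbation of the identity and belongs to a uniformly continuous group.
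\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a Fr\'echet space $X$ is hypercyclic when some vector has a dense orbit, and weakly mixing when $T\oplus T$ is hypercyclic. We refer to \cite{BayMat09,GroPer11} for the general theory. By a theorem of B\`es and Peris \cite{BesPer99}, the weakly mixing operators are exactly those that satisfy the Hypercyclicity Criterion.

Herrero \cite{Her92} asked whether the two notions coincide. De la Rosa and Read \cite{dlRRea09} showed that they do not, on a Banach space built for the purpose. Bayart and Matheron \cite{BayMat07,BayMat09Non} then found counterexamples on many classical spaces, among them $H(\C)$ and every Banach space with a normalized unconditional basis whose forward shift is continuous. They also proved that there is no counterexample on the space $\omega$ of all scalar sequences. Their operators are perturbations of weighted forward shifts, and the construction depends on the structure of the space. Hypercyclic operators, in contrast, exist on all separable infinite dimensional Fr\'echet spaces \cite{Ans97,Ber99,BonPer98}, and Shkarin \cite{Shk08} proved that they can be taken non mixing unless the space is isomorphic to $\omega$. To our knowledge the corresponding problem for weak mixing has remained open, even for Banach spaces; see for instance \cite{AugPel20}.

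\textbf{Question A.} Which Fr\'echet spaces support a hypercyclic operator that is not weakly mixing? Is there a separable infinite dimensional Banach space on which all hypercyclic operators satisfy the Hypercyclicity Criterion?

A finer problem is to measure how much independence the iterates of a non weakly mixing operator can have. Following Bernal-Gonz\'alez \cite{Ber07} and B\`es and Peris \cite{BesPer07}, operators $T_1,\dots,T_r$ are called disjoint hypercyclic if $\{(T_1^nx,\dots,T_r^nx):n\in\N\}$ is dense in $X^r$ for some $x$. A subset of an abelian group is Sidon if a sum of two of its elements determines the summands up to order. Sidon type conditions entered the subject in \cite{BayMat09Non}. Building on that paper, Cardeccia \cite{Car22} proved that, for a finite set $J\sub\N$, there is a non weakly mixing operator $T$ on $\ell_1$ with $\{T^j:j\in J\}$ disjoint hypercyclic exactly when $J\cup\{0\}$ is Sidon. This theorem is our starting point. It concerns one space, and times $(j_1n,\dots,j_rn)$ that lie on a ray.

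\textbf{Question B.} For which spaces $X$ and which sets $S$ of $r$-tuples of times are there a non weakly mixing operator $T$ on $X$ and a vector $x$ such that $\{(T^{t_1}x,\dots,T^{t_r}x):t\in S\}$ is dense in $X^r$?

We answer both questions completely. The only obstruction coming from the space is $X\cong\omega$. The only obstruction coming from the times is that, with $t_0=0$, the least distance between two of the sums $t_i+t_j$ stays bounded on $S$ (Theorem \ref{main}). Thus Cardeccia's characterization holds on every separable infinite dimensional Banach space, and it extends to polynomial times. On Banach spaces our operators have the form identity plus nuclear. As noted in \cite{AugPel20}, the hypercyclic operators of the form scalar plus compact known at that time all satisfied the Hypercyclicity Criterion.

We do not use the operators of \cite{dlRRea09,BayMat07,BayMat09Non}, but we borrow three ideas from earlier work. Weak mixing is ruled out by a continuous bilinear form, modelled on the forms $(p,q)\mapsto\phi(pq)$ on polynomials that underlie those papers. The operator is found by a Baire argument in a closure of finite rank nilpotent operators, as in Shkarin \cite{Shk08}. It is carried from $\ell_1$ to $X$ by the method of \cite{Ans97,Ber99,BonPer98}. The new step is a finite dimensional perturbation result (Proposition \ref{perturbation}), which allows the Baire argument to be run among the operators that are symmetric for a fixed bilinear form.

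Section \ref{preliminaries} collects the definitions and the known facts that we need. In Section \ref{main section} we answer Question B. In Section \ref{applications} we answer Question A (Theorem \ref{every space}), and we apply the main theorem to powers, polynomial times and direct sums (Theorem \ref{powers}).

\section{Preliminaries}\label{preliminaries}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The scalar field $\K$ is $\R$ or $\C$, and $\omega=\K^\N$. The letter $X$ always stands for a separable infinite dimensional Fr\'echet space over $\K$, and operators are linear and continuous.

\begin{definition}
Let $r\in\N$ and $S\sub\N_0^r$. An operator $T$ on $X$ is disjoint hypercyclic along $S$ if there is $x\in X$ for which
$$\{(T^{t_1}x,\dots,T^{t_r}x):t\in S\}$$
is dense in $X^r$. For a group of operators $(T_s)_{s\in\K}$ and $S\sub\K^r$ the definition is the same, with $T_{t_i}$ in place of $T^{t_i}$.
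\end{definition}

We use Birkhoff's argument in the following form. Let $(\Phi_t)$ be a family of continuous maps from a complete metric space to a separable metric space. Suppose that for all nonempty open sets $U,V$ there is $t$ with $\Phi_t(U)\cap V\ne\emptyset$. Then the open sets $\bigcup_t\Phi_t^{-1}(V)$ are dense, so by Baire's theorem $\{\Phi_t(x)\}_t$ is dense for some $x$.

Part (1) of the next statement is due to Bourdon \cite{Bou93} and, for real scalars, to B\`es \cite{Bes99}. Part (2) is due to Bayart and Matheron \cite{BayMat07}; see \cite{Shk08} for a stronger result over both fields.

\begin{theorem}\label{known}
\begin{enumerate}
\item If $x$ is a hypercyclic vector for $T$ and $q$ is a nonzero polynomial, then $q(T)x$ is a hypercyclic vector for $T$.
\item Every hypercyclic operator on $\omega$ is weakly mixing.
\end{enumerate}
\end{theorem}

Our forms are bilinear, also when $\K=\C$. If $b$ is a symmetric bilinear form, an operator $T$ is $b$-symmetric when $b(Tx,y)=b(x,Ty)$ for all $x,y$. The radical $\rad b=\{x:b(x,\cdot)=0\}$ is then $T$-invariant. The following is a version of the obstruction to weak mixing used in \cite{dlRRea09,BayMat07}.

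\begin{lemma}\label{obstruction}
Let $b\neq0$ be a continuous symmetric bilinear form on $X$ and let $\mathcal T$ be a family of $b$-symmetric operators. Then $\{(Tx,Ty):T\in\mathcal T\}$ is not dense in $X^2$ for any $x,y\in X$. In particular, no $b$-symmetric operator is weakly mixing.
\end{lemma}

\begin{proof}
If this set is dense, then $b(u,y)=b(x,v)$ for all $u,v\in X$, and taking $u=0$ gives $x\in\rad b$. The closed subspace $\rad b$ therefore contains the dense set $\{Tx:T\in\mathcal T\}$, so $b=0$.
\end{proof}

Finally we need a lemma of Bonet and Peris \cite{BonPer98}. We recall the argument because our normalization differs from theirs.

\begin{lemma}\label{biorthogonal}
Suppose that $X\not\cong\omega$. There are a null sequence $(x_k)_{k\ge1}$ in $X$ with dense span, functionals $x_k^*$, numbers $w_k\ge1$ and a continuous seminorm $p$ such that $x_k^*(x_l)=\delta_{kl}$ and $|x_k^*(x)|\le w_k\,p(x)$ for all $k,l$ and $x$.
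\end{lemma}

\begin{proof}
Up to isomorphism, $\omega$ is the only infinite dimensional Fr\'echet space that carries its weak topology. Hence some continuous seminorm $p$ on $X$ has a kernel of infinite codimension. Since proper subspaces have empty interior, there is a dense sequence $(y_k)$ that is linearly independent modulo $\ker p$. Inductively, put $x_k=y_k-\sum_{l<k}x_l^*(y_k)x_l$ and use the Hahn--Banach theorem to find a $p$-bounded functional $x_k^*$ with $x_k^*(x_l)=\delta_{kl}$ for $l\le k$. The system is biorthogonal and $(x_k)$ has the same span as $(y_k)$. Rescale it so that $x_k\to0$.
\end{proof}

\section{Disjoint hypercyclicity along sets of times and weak mixing}\label{main section}

This section is devoted to the answer to Question B. It is phrased in terms of a quantitative form of the Sidon property.

\begin{definition}
For $t=(t_1,\dots,t_r)\in\K^r$ put $t_0=0$ and
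$$\gap(t)=\min|t_i+t_j-t_k-t_l|,$$
where the minimum runs over $0\le i\le j\le r$ and $0\le k\le l\le r$ with $(i,j)\ne(k,l)$. A set $S\sub\K^r$ is asymptotically Sidon if $\gap$ is unbounded on $S$.
\end{definition}

Thus $\gap(t)>0$ means that $0,t_1,\dots,t_r$ are distinct and form a Sidon set. Since $\gap(nt)=n\gap(t)$, this happens exactly when $\{nt:n\in\N\}$ is asymptotically Sidon. For $r=1$, the asymptotically Sidon sets are the unbounded ones.

\begin{theorem}\label{main}
Let $X$ be a separable infinite dimensional Fr\'echet space and $S\sub\N_0^r$. The following are equivalent.
\begin{enumerate}
\item Some non weakly mixing operator on $X$ is disjoint hypercyclic along $S$.
\item $X$ is not isomorphic to $\omega$ and $S$ is asymptotically Sidon.
\end{enumerate}
\end{theorem}

An operator that is disjoint hypercyclic along $S$ is hypercyclic. So Theorem \ref{main} follows from Theorem \ref{known}(2) and the next two results, the second applied with $\mathcal S=\{S\}$ and $T=T_1$.

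\begin{theorem}\label{necessity}
Suppose that $S\sub\N_0^r$ is not asymptotically Sidon. Then every operator on $X$ that is disjoint hypercyclic along $S$ is weakly mixing.
\end{theorem}

\begin{theorem}\label{existence}
Suppose that $X\not\cong\omega$, and let $\mathcal S$ be a countable family of asymptotically Sidon sets $S\sub\K^{r(S)}$. There is an operator $A$ on $X$ such that $T_s=e^{sA}$, $s\in\K$, defines a strongly continuous group with the following properties.
\begin{enumerate}
\item $(T_s)$ is disjoint hypercyclic along every $S\in\mathcal S$.
\item There is a continuous symmetric bilinear form $b\ne0$ on $X$ for which all the $T_s$ are $b$-symmetric. In particular, no $T_s$ is weakly mixing.
\end{enumerate}
If $X$ is a Banach space, $A$ can be chosen nuclear, with arbitrarily small nuclear norm.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{necessity}]
Let $x$ witness that $T$ is disjoint hypercyclic along $S$. In particular $x$ is hypercyclic for $T$. Let $\lambda_0=1$ and let $\lambda_1,\dots,\lambda_r$ be distinct primes. Choose $t(n)\in S$ such that
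$$T^{t_i(n)}x\longrightarrow\lambda_ix\qquad(0\le i\le r).$$
The integers $\gap(t(n))$ are bounded. After passing to a subsequence, there are fixed pairs $(i,j)\ne(k,l)$, with $i\le j$ and $k\le l$, and a fixed $c\in\N_0$ such that $t_i(n)+t_j(n)=t_k(n)+t_l(n)+c$ for all $n$. Put
$$m_n=t_i(n)-t_k(n)=t_l(n)+c-t_j(n).$$
We may also assume that $m_n\ge0$ for all $n$, or that $m_n<0$ for all $n$.

Let $\Gamma$ be the set of pairs $(u,v)\in X^2$ for which there are $u_n\to u$ with $T^{|m_n|}u_n\to v$. It is a linear subspace invariant under $T\oplus T$. It is closed, because it consists of the points whose distance to the graph of $T^{|m_n|}$ tends to $0$. Put $\Gamma'=\Gamma$ if $m_n\ge0$, and $\Gamma'=\{(v,u):(u,v)\in\Gamma\}$ otherwise. In both cases the two expressions for $m_n$ give
$$(\lambda_kx,\lambda_ix)\in\Gamma'\qquad\text{and}\qquad(\lambda_jx,\lambda_lT^cx)\in\Gamma'.$$
Hence $(0,q(T)x)\in\Gamma'$, where $q(z)=\lambda_i\lambda_j-\lambda_k\lambda_lz^c$. This polynomial is nonzero because $\lambda_i\lambda_j\ne\lambda_k\lambda_l$. By Theorem \ref{known}(1) the vector $q(T)x$ is hypercyclic, so $\{0\}\times X\sub\Gamma'$. It follows that $(x,0)\in\Gamma'$, and then that $X\times\{0\}\sub\Gamma'$. Thus $\Gamma=X^2$.

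Consequently, for any nonempty open sets $U,V$ we have $T^{|m_n|}(U)\cap V\ne\emptyset$ for all large $n$. Applying this to two pairs of open sets at once, Birkhoff's argument shows that $T\oplus T$ is hypercyclic.
\end{proof}

For Theorem \ref{existence} we first work on $\ell_1$, with its canonical basis $(e_k)_{k\ge1}$ and the form
$$[\xi,\eta]=\sum_{k\ge1}(-1)^k\xi_k\eta_k.$$
The signs are there to cover real scalars. Fix weights $w_k\ge1$, and consider the Banach space of matrices $a=(a_{kl})_{k,l\ge1}$ with
$$\|a\|_w=\sum_{k,l}|a_{kl}|w_kw_l<\infty.$$
Such a matrix acts on $\ell_1$ with norm at most $\|a\|_w$. It is $[\cdot,\cdot]$-symmetric if and only if
\begin{equation}\label{symmetry}
(-1)^ka_{kl}=(-1)^la_{lk}\qquad\text{for all }k,l.
\end{equation}
Let $\mathcal N_0$ be the set of nilpotent matrices with finitely many nonzero entries that satisfy \eqref{symmetry}, and let $\mathcal N$ be its closure for $\|\cdot\|_w$. We will see that a generic element of $\mathcal N$ generates a suitable group on $\ell_1$. The key point is the following.

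\begin{proposition}\label{perturbation}
Let $N\in\mathcal N_0$, $\varepsilon>0$, let $U_0,\dots,U_r\sub\ell_1$ be nonempty open sets, and let $t(n)\in\K^r$ satisfy $\gap(t(n))\to\infty$. For every large $n$ there are $N'\in\mathcal N_0$ and $\xi\in U_0$ such that
$$\|N'-N\|_w<\varepsilon\qquad\text{and}\qquad e^{t_i(n)N'}\xi\in U_i\quad(1\le i\le r).$$
\end{proposition}

The Sidon condition enters through an interpolation lemma. It is important that the degree in it does not depend on $n$, however unevenly the nodes move apart.

\begin{lemma}\label{interpolation}
Let $P_1,\dots,P_m$ be polynomials over $\K$ of degree less than $d$. Let $s_1(n),\dots,s_m(n)\in\K$ satisfy $|s_\mu(n)-s_\nu(n)|\to\infty$ for $\mu\ne\nu$. Then there are polynomials $F_n$ over $\K$ of degree less than $2^{m-1}d$ such that
$$F_n^{(k)}(s_\mu(n))\longrightarrow P_\mu^{(k)}(0)\qquad(k\ge0,\ 1\le\mu\le m).$$
\end{lemma}

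\begin{proof}
Since the degrees will be bounded, it suffices to obtain $F_n(s_\mu(n)+h)\to P_\mu(h)$ uniformly for $|h|\le1$. By linearity and translation we may assume that $P_2=\dots=P_m=0$ and $s_1(n)=0$. For each large $n$, list the other nodes as $\zeta_1,\dots,\zeta_{m-1}$ with $1\le|\zeta_1|\le\dots\le|\zeta_{m-1}|$, and put
$$F_n(s)=P_1(s)\prod_{\nu=1}^{m-1}\Big(1-\frac{s}{\zeta_\nu}\Big)^{2^{\nu-1}d}.$$
The degree is at most $2^{m-1}d-1$. As $|\zeta_1|\to\infty$, we have $F_n(h)\to P_1(h)$ uniformly for $|h|\le1$.

Now let $s=\zeta_\mu+h$ with $|h|\le1$, so that $|s|\le2|\zeta_\mu|$. Then $|P_1(s)|\le C|\zeta_\mu|^{d-1}$ and
$$\Big|1-\frac s{\zeta_\nu}\Big|\le
\begin{cases}
3|\zeta_\mu|&\text{if }\nu<\mu,\\
|\zeta_\mu|^{-1}&\text{if }\nu=\mu,\\
3&\text{if }\nu>\mu.
\end{cases}$$
Therefore, with constants $C,C'$ independent of $n$,
$$|F_n(s)|\le C'|\zeta_\mu|^{(d-1)+(2^{\mu-1}-1)d-2^{\mu-1}d}=\frac{C'}{|\zeta_\mu|}\le\frac{C'}{|\zeta_1|},$$
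and the right-hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perturbation}]
We build a nilpotent operator close to $N$ that has the required orbit modulo the radical of an auxiliary form, and then we change coordinates so that this form becomes $[\cdot,\cdot]$.

\textbf{Step 1. Reduction to a basis.}
Choose linearly independent, finitely supported vectors $u_i\in U_i$, $0\le i\le r$. Take $d$ so large that they lie in $E=\spn\{e_1,\dots,e_d\}$ and that $N_{kl}=0$ whenever $\max(k,l)>d$. We regard $N$ also as an operator on $E$. Complete the $u_i$ to a basis $u_0,\dots,u_{d-1}$ of $E$.

If we append the coordinate $3\max_i|t_i(n)|+n$ to $t(n)$, the new tuple has gap at least $\min\{n,\gap(t(n))\}$. Repeating this, we obtain times $t_0(n)=0,t_1(n),\dots,t_{d-1}(n)$, extending the given ones, such that the mutual distances of the sums $t_i(n)+t_j(n)$, $0\le i\le j<d$, tend to infinity.

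\textbf{Step 2. A polynomial model.}
The polynomials $P_{ij}(h)=[e^{hN}u_i,u_j]$ have degree less than $d$, and $P_{ij}=P_{ji}$ by \eqref{symmetry}. Lemma \ref{interpolation} gives $D\in\N$ and polynomials $F_n$ of degree less than $D$ such that
\begin{equation}\label{jets}
F_n^{(k)}\big(t_i(n)+t_j(n)\big)\longrightarrow[N^ku_i,u_j]\qquad(k\ge0,\ 0\le i,j<d).
\end{equation}
Consider the algebra $\mathcal A=\K[z]/(z^D)$. Define linear maps $\phi_n:\mathcal A\to\K$ and $\iota_n:E\to\mathcal A$ by
$$\phi_n(z^k)=F_n^{(k)}(0)\quad(k\geq 0),\qquad \iota_n(u_i)=e^{t_i(n)z}\quad(0\le i<d).$$
The first is well defined because $\deg F_n<D$. Taylor's formula gives $\phi_n(z^ke^{sz})=F_n^{(k)}(s)$ for all $s\in\K$. Hence \eqref{jets} and bilinearity yield
\begin{equation}\label{moments}
\phi_n\big(z^k\iota_n(u)\iota_n(v)\big)\longrightarrow[N^ku,v]\qquad(k\ge0,\ u,v\in E).
\end{equation}
Put $\rho_n(u)=z\,\iota_n(u)-\iota_n(Nu)$. For $k\ge0$ and $u,v\in E$ we have
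\begin{equation}\label{errors}
\phi_n\big(z^k\rho_n(u)\iota_n(v)\big)\longrightarrow0,\qquad
\phi_n\big(z^k\rho_n(u)\rho_n(v)\big)\longrightarrow0.
\end{equation}
Indeed, by \eqref{moments} the first expression tends to $[N^{k+1}u,v]-[N^kNu,v]=0$. The second limit follows from the first by expanding $\rho_n(v)$.

\textbf{Step 3. A nilpotent operator close to $N$.}
Put $q=dD$, and fix $\delta>0$ such that
\begin{equation}\label{delta}
2\delta\Big(\sum_{k=1}^{d+2q}w_k\Big)^2<\varepsilon.
\end{equation}
None of $d,D,q,\delta$ depends on $n$. Let $Y=E^D$ and $G=E\oplus Y$, with the Euclidean norm of the coordinates. We identify $E$ and $Y$ with subspaces of $G$. Define $L:G\to G$ and $\Psi_n:G\to\mathcal A$ by
\begin{align*}
L(u,y_1,\dots,y_D)&=(Nu,\delta u,\delta y_1,\dots,\delta y_{D-1}),\\
\Psi_n(u,y_1,\dots,y_D)&=\iota_n(u)+\sum_{k=1}^D\delta^{-k}z^{k-1}\rho_n(y_k).
\end{align*}
The operator $L$ is nilpotent, being block triangular with diagonal blocks $N,0,\dots,0$, and $\|L-N\oplus0\|\le\delta$. From $z\,\iota_n(u)=\iota_n(Nu)+\rho_n(u)$ and $z^D=0$ we get
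$$\Psi_n(Lv)=z\,\Psi_n(v)\qquad(v\in G).$$
It follows that $L$ is $\beta_n$-symmetric for the symmetric bilinear form
$$\beta_n(v,v')=\phi_n\big(\Psi_n(v)\Psi_n(v')\big)$$
on $G$. Since $\delta$ is fixed, \eqref{moments} and \eqref{errors} show that
\begin{equation}\label{limit form}
\beta_n(u+y,u'+y')\longrightarrow[u,u']\qquad(u,u'\in E,\ y,y'\in Y).
\end{equation}
Moreover $\Psi_n(u_0)=1$, so $\Psi_n(e^{t_i(n)L}u_0)=e^{t_i(n)z}=\Psi_n(u_i)$. Therefore
\begin{equation}\label{orbit}
e^{t_i(n)L}u_0-u_i\in\rad\beta_n\qquad(0\le i<d).
\end{equation}

\textbf{Step 4. Diagonalizing the form.}
By \eqref{limit form}, for large $n$ the Gram--Schmidt process for $\beta_n$ can be applied to $e_1,\dots,e_d$. It requires only square roots of scalars that tend to $1$, and it gives vectors $e_k^n\in E$ with $e_k^n\to e_k$ and $\beta_n(e_k^n,e_l^n)=(-1)^k\delta_{kl}$. Define $g_n:G\to G$ by
$$g_ne_k=e_k^n\quad(k\le d),\qquad g_ny=y-\sum_{k=1}^d(-1)^k\beta_n(y,e_k^n)e_k^n\quad(y\in Y).$$
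Then $g_n\to I$ by \eqref{limit form}. The form $\beta_n'(v,v')=\beta_n(g_nv,g_nv')$ splits as
$$\beta_n'(u+y,u'+y')=[u,u']+\gamma_n(y,y'),$$
where the symmetric forms $\gamma_n$ on $Y$ tend to $0$. From now on $n$ is so large that $g_n$ is invertible, $\|\gamma_n\|\le1$, and $L_n=g_n^{-1}Lg_n$ satisfies
\begin{equation}\label{close}
\|L_n-N\oplus0\|\le2\delta.
\end{equation}
Note that $L_n$ is nilpotent and $\beta_n'$-symmetric.

There is a Euclidean orthonormal basis $f_{d+1},\dots,f_{d+q}$ of $Y$ in which $\gamma_n$ is diagonal with real entries. This is the spectral theorem if $\K=\R$. If $\K=\C$ it is the Autonne--Takagi factorization: for a complex symmetric matrix $M$ there is a unitary matrix $W$ such that $W^{\mathsf T}MW$ is diagonal and nonnegative \cite[Section 4.4]{HorJoh13}. Put $f_k=e_k$ for $k\le d$. Then
$$\beta_n'(f_k,f_l)=\theta_k\sigma_k^2\delta_{kl},\qquad\theta_k\in\{-1,1\},\quad0\le\sigma_k\le1,$$
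where $\theta_k=(-1)^k$ and $\sigma_k=1$ for $k\le d$. The dependence of these objects on $n$ is omitted from the notation.

Choose an injection $\kappa:\{1,\dots,d+q\}\to\{1,\dots,d+2q\}$ that fixes $1,\dots,d$ and satisfies $(-1)^{\kappa(k)}=\theta_k$. Define $\pi_n:G\to\ell_1$ by $\pi_nf_k=\sigma_ke_{\kappa(k)}$. This map is the identity on $E$, has norm at most $\sqrt{d+q}$, and satisfies
\begin{equation}\label{isometry}
[\pi_nv,\pi_nv']=\beta_n'(v,v'),\qquad\ker\pi_n=\rad\beta_n'=g_n^{-1}(\rad\beta_n).
\end{equation}
In particular $\ker\pi_n$ is $L_n$-invariant. So there is an operator $N'$ on $\pi_n(G)=\spn\{e_{\kappa(k)}:\sigma_k>0\}$ such that
$$N'\pi_n=\pi_nL_n.$$
It is nilpotent, and it is $[\cdot,\cdot]$-symmetric by \eqref{isometry}. Extending it by $0$ on the other basis vectors of $\ell_1$, we obtain $N'\in\mathcal N_0$.

\textbf{Step 5. The estimates.}
Let $(\lambda_{kl})$ be the matrix of $L_n$ in the orthonormal basis $(f_k)$. For $\sigma_k,\sigma_l>0$ we have
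$$N'_{\kappa(k)\kappa(l)}=\frac{\sigma_k}{\sigma_l}\lambda_{kl},$$
and the other entries of $N'$ vanish. If $k,l\le d$, then $|N'_{kl}-N_{kl}|\le2\delta$ by \eqref{close}. If $\max(k,l)>d$, then $N_{\kappa(k)\kappa(l)}=0$, and \eqref{close} gives $|\lambda_{kl}|,|\lambda_{lk}|\le2\delta$. We have no bound on $\sigma_k/\sigma_l$, but $N'$ satisfies \eqref{symmetry}, and so
$$|N'_{\kappa(k)\kappa(l)}|^2=|N'_{\kappa(k)\kappa(l)}N'_{\kappa(l)\kappa(k)}|=|\lambda_{kl}\lambda_{lk}|\le4\delta^2.$$
Thus all entries of $N'-N$ have modulus at most $2\delta$, and they vanish outside $\{1,\dots,d+2q\}^2$. By \eqref{delta}, $\|N'-N\|_w<\varepsilon$.

Finally put $\xi_i^n=\pi_ng_n^{-1}u_i$. Since $\xi_i^n-u_i=\pi_n(g_n^{-1}u_i-u_i)\to0$, we have $\xi_i^n\in U_i$ for $0\le i\le r$ and all large $n$. By \eqref{orbit} and \eqref{isometry},
$$e^{t_i(n)N'}\xi_0^n=\pi_ng_n^{-1}e^{t_i(n)L}u_0=\pi_ng_n^{-1}u_i=\xi_i^n.$$
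So $\xi=\xi_0^n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
We may assume that $\N\in\mathcal S$. Take $x_k,x_k^*,w_k$ and $p$ from Lemma \ref{biorthogonal}, and let $\mathcal N$ be the complete metric space defined above with these weights. Note that $0\in\mathcal N$.

For $S\in\mathcal S$, $r=r(S)$ and nonempty open sets $U_0,\dots,U_r\sub\ell_1$, consider
$$\bigcup_{t\in S}\ \bigcup_{\xi\in U_0}\{a\in\mathcal N:e^{t_ia}\xi\in U_i\text{ for }1\le i\le r\}.$$
This set is open, since $\|\cdot\|_w$ dominates the operator norm. It is dense by Proposition \ref{perturbation}. Let $S$ run over $\mathcal S$ and the $U_i$ over a countable base of $\ell_1$. By Baire's theorem the intersection of all these sets is dense in $\mathcal N$. Fix a matrix $a$ in it; $\|a\|_w$ may be taken as small as we wish. By Birkhoff's argument, the group $(e^{sa})$ on $\ell_1$ is disjoint hypercyclic along every $S\in\mathcal S$. In particular $a\ne0$. Also, $a$ satisfies \eqref{symmetry}.

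We now pass to $X$. Define $R:\ell_1\to X$ and $C:X\to\ell_1$ by
$$R\xi=\sum_k\xi_kx_k,\qquad Cx=\sum_{k,l}a_{kl}\,x_l^*(x)\,e_k.$$
The operator $R$ is continuous with dense range, $\|Cx\|_1\le\|a\|_w\,p(x)$, and $CR=a$. Put $A=RC$. Then $A^m=Ra^{m-1}C$ for $m\geq1$, so that
$$T_s=e^{sA}=I+R\Big(\sum_{m\ge1}\frac{s^m}{m!}a^{m-1}\Big)C$$
is a well defined strongly continuous group on $X$, and $T_sR=Re^{sa}$. If $\xi$ witnesses that $(e^{sa})$ is disjoint hypercyclic along $S$, then $R\xi$ does the same for $(T_s)$, because $R\oplus\dots\oplus R$ has dense range. This proves (1).

For (2), let
$$b(x,y)=\sum_{k,l}(-1)^ka_{kl}\,x_l^*(x)\,x_k^*(y).$$
We have $|b(x,y)|\le\|a\|_w\,p(x)p(y)$, and $b$ is symmetric by \eqref{symmetry}. Moreover $b(R\xi,R\eta)=[a\xi,\eta]$, so $b\ne0$. Since $e^{sa}$ is $[\cdot,\cdot]$-symmetric and commutes with $a$,
$$b(T_sR\xi,R\eta)=[ae^{sa}\xi,\eta]=[a\xi,e^{sa}\eta]=b(R\xi,T_sR\eta).$$
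By density each $T_s$ is $b$-symmetric, and by Lemma \ref{obstruction} it is not weakly mixing.

If $X$ is a Banach space, the nuclear norm of $A$ is at most $\sum_{k,l}|a_{kl}|\,\|x_l^*\|\,\|x_k\|\le c\,\|a\|_w$, where $c$ does not depend on $a$.
\end{proof}

\begin{remark}
The countability of $\mathcal S$ cannot be dropped. An operator that is disjoint hypercyclic along every infinite $S\sub\N$ is hereditarily hypercyclic, and hence weakly mixing by \cite{BesPer99}.
\end{remark}

\section{Non weakly mixing operators and their powers on arbitrary spaces}\label{applications}

We begin with the answer to Question A.

\begin{theorem}\label{every space}
A separable infinite dimensional Fr\'echet space supports a hypercyclic operator that is not weakly mixing if and only if it is not isomorphic to $\omega$.

On every separable infinite dimensional Banach space there is such an operator of the form $I+K$, where $K$ has arbitrarily small nuclear norm. There is also a uniformly continuous semigroup $(T_s)_{s\ge0}$ with a dense orbit such that $(T_s\oplus T_s)_{s\ge0}$ has no dense orbit.
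\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{main} for $S=\N$. For the others apply Theorem \ref{existence} with $\mathcal S=\{\N\}$. If $\nu$ is the nuclear norm of $A$, then $K=e^A-I$ has nuclear norm at most $e^\nu-1$. Lemma \ref{obstruction}, applied to $\mathcal T=\{T_s:s\ge0\}$, gives the statement on the semigroup.
\end{proof}

Next we show that a single operator realizes all the admissible polynomial times. On $\ell_1$, Cardeccia \cite{Car22} obtained a non weakly mixing operator that satisfies (1) below and for which all the sums $T\oplus T^2\oplus\dots\oplus T^m$ are hypercyclic. The passage from disjoint hypercyclicity to direct sums in (3) adapts his argument.

\begin{theorem}\label{powers}
Suppose that $X\not\cong\omega$. There is an invertible, non weakly mixing operator $T$ on $X$ with the following properties.
\begin{enumerate}
\item For every nonempty finite set $J\sub\N$, the family $\{T^j:j\in J\}$ is disjoint hypercyclic if and only if $J\cup\{0\}$ is Sidon.
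\item Let $p_1,\dots,p_r\in\Z[z]$ be distinct, with $p_i(0)=0$ and $p_i(\N)\sub\N$. There is $x$ such that $\{(T^{p_1(n)}x,\dots,T^{p_r(n)}x):n\in\N\}$ is dense in $X^r$ if and only if $\{0,p_1,\dots,p_r\}$ is a Sidon subset of $\Z[z]$.
\item For nonzero integers $k_1,\dots,k_m$, the operator $T^{k_1}\oplus\dots\oplus T^{k_m}$ is hypercyclic if and only if $|k_1|,\dots,|k_m|$ are distinct.
\end{enumerate}
If $X$ is a Banach space, $T-I$ can be taken nuclear.
\end{theorem}

\begin{proof}
Let $\mathcal S$ consist of all the asymptotically Sidon sets of the form $\{(p_1(n),\dots,p_r(n)):n\in\N\}$, with $r\in\N$ and $p_i\in\Z[z]$. This family is countable. Let $T=T_1$ and $b$ be given by Theorem \ref{existence}.

In (2), put $p_0=0$. Each polynomial $p_i+p_j-p_k-p_l$ vanishes at $0$, so either it is zero or its modulus tends to infinity. Hence the set of times is asymptotically Sidon exactly when $\{0,p_1,\dots,p_r\}$ is Sidon. Now (2) follows from the choice of $\mathcal S$ and Theorem \ref{necessity}. Part (1) is the case of polynomials of degree one.

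For (3), suppose first that the $|k_i|$ are distinct. Take an integer $M>4\max_i|k_i|$, put $c_0=0$ and $c_i=3^iM$ for $1\le i\le m$, and let
$$t=(c_1,c_1+k_1,\dots,c_m,c_m+k_m).$$
The sums $c_i+c_j$, $0\le i\le j\le m$, are distinct multiples of $M$. A sum of two terms of $(0,t)$ differs from the corresponding $c_i+c_j$ by less than $M/2$, so it determines $(i,j)$. The possible differences are $0,k_i,k_j,k_i+k_j$ if $1\le i<j$; they are $0,k_i,2k_i$ if $1\le i=j$; and they are $0,k_j$ if $0=i<j$. The numbers in each list are distinct, and so $\gap(t)>0$. Thus $\{nt:n\in\N\}\in\mathcal S$. Given nonempty open sets $U_i,V_i\sub X$, there are then $x$ and $n$ such that $T^{nc_i}x\in U_i$ and $T^{nk_i}T^{nc_i}x\in V_i$ for all $i$. By Birkhoff's argument, $\bigoplus_iT^{k_i}$ is hypercyclic.

Conversely, suppose that the direct sum is hypercyclic and that $|k_i|=|k_j|$ for some $i\ne j$. Projecting on these two coordinates, we find that $T^k\oplus T^k$ or $T^k\oplus T^{-k}$ is hypercyclic for $k=k_i$. The first possibility contradicts Lemma \ref{obstruction}. The second fails because the nonconstant continuous function $b$ is constant on each orbit of $T^k\oplus T^{-k}$.
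\end{proof}

For example, disjoint hypercyclicity along the times $(n,n^2,\dots,n^r)$ never forces weak mixing on a space $X\not\cong\omega$. By Theorem \ref{necessity}, disjoint hypercyclicity along $(n,n^2,n^2+n)$ or along $(n,2n+1)$ always does.

Theorem \ref{existence} also applies to any countable family of rays of real times. Our method does not decide whether all such rays can be treated at once.

\textbf{Question.} Is there a strongly continuous semigroup $(T_s)_{s\ge0}$ on a Banach space such that $T_1$ is not weakly mixing, while $\{T_s:s\in J\}$ is disjoint hypercyclic for every nonempty finite $J\sub(0,\infty)$ for which $J\cup\{0\}$ is Sidon?

\end{document}
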